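# The Square-Root Threshold for Approximate Election Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where approximating the isomorphic swap and Spearman distances between elections stops being NP-hard. Normalize the distance to $[0,1]$ and consider elections with $m$ candidates and polynomially many voters. For $\delta=m^{-a}$ with $0<a<2$, it is NP-hard to tell distance $\delta$ from distance $\delta^{1/2+\varepsilon}$. Telling $\delta$ from $\delta^{1/2-\varepsilon}$ is in coAM, so it is not NP-hard unless the polynomial hierarchy collapses. In particular, the known $O(m)$-approximation has the optimal exponent unless $\mathsf P=\mathsf{NP}$. Between the threshold and the reach of that algorithm, the problem is as hard as Learning with Errors.

## 1 Introduction

We study how well one can estimate the similarity of two ordinal elections. Two elections are isomorphic if renaming the candidates and reordering the voters turns one into the other. This is easy to test, because a single pair of matched votes determines the renaming [11].

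Exact isomorphism is rare, and two relaxations have been considered. Faliszewski, Sornat, and Szufa [12] allow deleting candidates or voters, but require the remaining votes to agree exactly. They close by asking what happens if matched votes need only be within a given swap distance. The other relaxation is the *isomorphic swap distance* of Faliszewski et al. [11], the least number of swaps of adjacent candidates that make two elections isomorphic. It is the preferred measure for maps of elections whenever it can be computed, and is otherwise replaced by simpler ones [5, 23].

Both lines of work lead to the question of how robustly isomorphism can be tested. Faliszewski et al. [11] show that the distance is NP-hard to compute exactly, and give an $O(m)$-approximation for $m$ candidates. They also show that an $m^{1-\varepsilon}$-approximation would put Graph Isomorphism in $\mathsf P$. Since Graph Isomorphism has a quasipolynomial algorithm [4], the latter result does not exclude even a constant-factor approximation in quasipolynomial time.

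We give three results, summarized in Table 1.

1. It is NP-hard to distinguish elections in which every voter can be matched within $m^\varepsilon$ swaps from those that need $m^{1-\varepsilon}$ swaps per voter on average. This settles the exponent of the approximation ratio. It also shows that the tolerance proposed in [12] makes Election Isomorphism itself intractable.
2. For $n$ voters and normalized distance $\delta$, NP-hardness extends up to the factor $\min(\delta^{-1/2},n)$ and, unless the polynomial hierarchy collapses, no further. Beyond this factor there is an Arthur–Merlin proof that two elections are far apart. The protocol also works for graph edit distance.
3. For larger factors, up to $m^{1-\varepsilon}$, an efficient algorithm would break Learning with Errors (LWE). Under standard assumptions, comparing elections in this range is therefore neither tractable nor NP-hard.

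| Factor $m^\gamma$ | Complexity |
|---|---|
| $\gamma<a/2$ | NP-hard [Thms. 4, 5] |
| $a/2<\gamma<1$ | in $\mathsf{NP}\cap\mathsf{coAM}$ [Thm. 6], and LWE-hard [Thm. 10] |
| $\gamma>1$ | in $\mathsf P$ [11] |

*Table 1: Distinguishing normalized distance $m^{-a}$ from $m^{\gamma-a}$, where $0<\gamma<a<2$, for elections with at most $m^\nu$ voters and a fixed $\nu\ge1$.*

Our NP-hardness proof uses the recent inapproximability of Nearest Codeword [22] as a black box. It composes that problem with itself, as in Arora et al. [2], and represents equations in the manner of Cai, Fürer, and Immerman [7]; see also O'Donnell et al. [19]. Long blocks of dummy candidates already appear in [11]. The new step is to weight the levels of the composition so that honest solutions stay sparse while cheating is expensive at every level.

Our protocol follows the pattern of those for Graph Nonisomorphism [15] and for lattice problems [14]. Describing objects by their relation to a small sample is familiar from [3, 13]; see also [9]. We also use known tree embeddings of the earth mover's distance [1, 8, 18]. The new ingredient is a summary of an election that ignores candidate names, determines the election up to error about $1/s$ from $s$ sampled voters, and stays stable under perturbations far smaller than $1/s$.

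## 2 Preliminaries

We write $[k]$ for $\{1,\dots,k\}$. The weight of a binary vector is its number of ones.

**Elections.** An election consists of a set of $m\ge2$ candidates and a collection of $n$ voters, each of whom ranks all the candidates. We write $\mathrm{pos}_v(c)$ for the position of candidate $c$ in vote $v$.

**Isomorphic Distances.** Let $E$ and $F$ have $m$ candidates and $n$ voters each. Their *isomorphic Spearman distance* is
$$d(E,F)=\min_{\sigma,\tau}\sum_v\sum_c\big|\mathrm{pos}_v(c)-\mathrm{pos}_{\tau(v)}(\sigma(c))\big|,$$
where the *candidate matching* $\sigma$ and the *voter matching* $\tau$ are bijections. The inner sum is the *cost* of the pair $(v,\tau(v))$. The normalized distance is $\bar d(E,F)=d(E,F)/(nm^2)$.

The isomorphic swap distance counts swaps of adjacent candidates instead. For any two votes, the swap distance is between one half of the Spearman distance and the Spearman distance itself [10]. All our theorems have room for this factor. They thus hold for both distances, and we work with $d$.

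**Computational Complexity.** NP-hardness refers to polynomial-time many-one reductions. A promise problem is in coAM if an all-powerful prover, Merlin, can convince a randomized polynomial-time verifier, Arthur, that the input is a *no*-instance, in a constant number of rounds and with bounded error. Arthur may use private coins [16]. If such a problem is NP-hard, then the polynomial hierarchy collapses [6].

Binary Nearest Codeword with block length $\ell$ is NP-hard to approximate within $\ell^{1-\eta}$ for every $\eta>0$ [22]; see [17] for the corresponding theorem on minimum distance. An instance of this gap problem is nontrivial only if its distance threshold lies between $1$ and $\ell^\eta$. In terms of parity checks, we get the following.

**Fact 1.** *Fix $\eta\in(0,1/2)$. Given a system $Ae=b$ of at most $\ell$ equations in $\ell$ variables over $\mathbb F_2$, it is NP-hard to distinguish whether some solution has weight at most $\ell^\eta$ or every solution has weight at least $\ell^{1-\eta}$.*

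## 3 Variants of the Approximation Problem

The difficulty of approximation depends on how large the distance is, so we make its size a parameter.

**Definition 3.1.** Fix rationals $0<\gamma<a<2$ and $\nu>0$. An instance of $\mathrm{Gap}(a,\gamma,\nu)$ is a pair of elections $E,F$ with $m$ candidates and $n\le m^\nu$ voters each. It is a *yes*-instance if $\bar d(E,F)\le m^{-a}$, and a *no*-instance if $\bar d(E,F)>m^{\gamma-a}$.

For $\gamma\ge a$ there would be no *no*-instances. For $a>2$, every *yes*-instance would match some pair of votes exactly, and trying all pairs would solve the problem.

**Example 3.1.** Let $a=\nu=1$. In a *yes*-instance, a candidate is displaced by at most one position on average. We will see that telling this from an average displacement of $m^{0.49}$ is NP-hard, whereas telling it from $m^{0.51}$ is in coAM.

We need two simple tools, proved in Appendix A. A *dummy* is a candidate who belongs to both elections and has the same position in all votes of both.

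**Proposition 2.** *For each voter matching, some optimal candidate matching fixes every dummy. If all votes of both elections have the same set $K$ of candidates in the top $|K|$ positions, we may also require that it maps $K$ onto itself.*

**Proposition 3.** *Given $E,F$ and integers $g\ge1$ and $m'\ge2gm$, one can build, in time polynomial in $n$ and $m'$, elections $E',F'$ with $m'$ candidates and $n$ voters such that*
$$g^2d(E,F)\le d(E',F')\le2g^2d(E,F).$$

## 4 Computational Complexity Analysis

Our main result is the following classification.

**Theorem 4.** *The problem $\mathrm{Gap}(a,\gamma,\nu)$ is:*

1. *NP-hard if $\gamma<\min(a/2,\nu)$;*
2. *in $\mathsf{NP}\cap\mathsf{coAM}$ if $\gamma>\min(a/2,\nu)$;*
3. *LWE-hard, in the sense of Theorem 10, if $\gamma<1$ and $\nu\ge1$;*
4. *in $\mathsf P$ if $\gamma>1$.*

Membership in NP is clear, and part 4 follows from the algorithm of [11]. We prove the other parts in turn.

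### 4.1 Intractability Below the Threshold

We begin with very small distances.

**Theorem 5.** *For every $\varepsilon\in(0,1/2)$, given elections $E,F$ with $n\le m$, it is NP-hard to distinguish the following cases:*

- *(yes) there are matchings under which every pair of matched votes costs at most $m^\varepsilon$;*
- *(no) $d(E,F)\ge nm^{1-\varepsilon}$.*

*Proof.* Let $\eta=\varepsilon/5$ and $t=\lceil2/\eta\rceil$. Take a system $Ae=b$ from Fact 1, where we may assume that $\ell$ is large. Put $Z=\ell^t$ and $\omega_i=\ell^{t-i}$. Note that $\ell^2\le Z^\eta$.

**The equations.** Take the complete $\ell$-ary tree of depth $t+1$, with a variable $x_u\in\mathbb F_2$ for each node $u$. Each node $u$ of depth at most $t$, with children $u_1,\dots,u_\ell$, has a *gadget* that expresses
$$A\,(x_{u_1},\dots,x_{u_\ell})^{\mathsf T}=x_u\,b.\tag{1}$$
The root gadget also expresses $x_{\mathrm{root}}=1$.

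We write these conditions with exactly three variables per equation. A nonempty row $y_1+\dots+y_k=0$ of (1) gets fresh variables $p_0,\dots,p_k$, the equations $p_{j-1}+y_j+p_j=0$, and the conditions $p_0=0$ and $p_k=0$. Each condition of the form $p=\beta$ gets fresh variables $q_1,q_2,q_3$ and is replaced by
$$p+q_1+q_2=\beta,\qquad p+q_1+q_3=\beta,\qquad p+q_2+q_3=\beta.$$
These equations sum to $p=\beta$, and they hold if $p=\beta$ and all $q_j$ are zero. No two equations in the resulting system have the same set of variables.

The gadget of $u$ *owns* its fresh variables and $x_{u_1},\dots,x_{u_\ell}$. The root gadget also owns $x_{\mathrm{root}}$. Each gadget has $O(\ell^2)$ variables and equations.

**The elections.** Both elections have two candidates $x^0,x^1$ for each variable $x$, three candidates $f_1,f_2,f_3$, and some dummies. The *base vote* begins with $f_1,f_2,f_3$ and $Z$ dummies. It continues with one block
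$$(\omega_i\text{ dummies})\succ x^0\succ x^1\succ(\omega_i\text{ dummies})$$
for each variable $x$, where $i$ is the depth of the gadget that owns $x$.

Consider an equation $y_1+y_2+y_3=\beta$ in a gadget of depth $i$. For $\alpha\in\mathbb F_2^3$, its *test vote* $\alpha$ is the base vote with $f_j$ and $y_j^{\alpha_j}$ exchanged, for $j=1,2,3$. Election $E$ gets $\omega_i$ copies of each test vote with $\alpha_1+\alpha_2+\alpha_3=0$. Election $F$ gets $\omega_i$ copies of each test vote with $\alpha_1+\alpha_2+\alpha_3=\beta$.

Each election now has the same number $n'\ge Z$ of test votes, and we add $2n'$ base votes to each. Every depth contributes $O(\ell^2Z)$ voters and candidates. After appending dummies if necessary, we have $Z\le n\le m\le Z^{1+2\eta}$.

**Completeness.** Let $e$ be a solution of weight at most $\ell^\eta$. Set $x_{\mathrm{root}}=1$, give the children of each node $u$ the values $x_ue$, let the $p_j$ be the partial sums, and set all $q_j$ to zero. Call this assignment $z$. Only gadgets with $x_u=1$ own nonzero variables, and there are at most $(t+1)Z^\eta$ such gadgets. So $z$ has weight at most $Z^{3\eta}/2$.

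Let $\sigma$ exchange $x^0$ and $x^1$ whenever $z(x)=1$, and fix all other candidates. Match base votes to base votes. For each equation, match test vote $\alpha$ to test vote $\alpha+(z(y_1),z(y_2),z(y_3))$. In every matched pair, each nonzero variable displaces two candidates by one position, and nothing else moves. Each pair thus costs at most $Z^{3\eta}\le m^\varepsilon$.

**Soundness.** Suppose that every solution has weight at least $w=\ell^{1-\eta}$. Take optimal matchings in which $\sigma$ fixes the dummies. Call a variable $x$ *preserved* if $\sigma$ maps $\{x^0,x^1\}$ onto itself, and in that case define $z(x)$ by $\sigma(x^0)=x^{z(x)}$.

The distance is a sum of terms indexed by a voter and a candidate of $E$. We *charge* a gadget with all terms of its test voters, and with the terms of the base voters for the candidates of the variables it owns. No term is charged twice. At least $n'\ge Z$ base votes are matched to base votes. For a gadget of depth $i$ we have three bounds.

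(a) If it owns a variable that is not preserved, its charge is at least $Z\omega_i$. Indeed, a candidate of this variable is mapped to a non-dummy outside its block, at least $\omega_i$ positions away in the base vote.

(b) If all variables in one of its equations are preserved and $z$ violates this equation, its charge is at least $Z\omega_i$. Indeed, $\omega_i$ voters of $E$ have $y_1^0,y_2^0,y_3^0$ on top, and no voter of $F$ has their three images on top. For each of these voters, one candidate is displaced by at least $Z$.

(c) If it owns a preserved variable with value $1$, its charge is at least $Z$.

Let $u$ be a node of depth $i\le t$ that is the root, or for which $x_u$ is preserved and $z(x_u)=1$. We claim that the gadgets in the subtree of $u$ have total charge at least $Zw^{t-i}$.

If (a) or (b) applies to the gadget of $u$, the claim holds because $\omega_i\ge w^{t-i}$. Otherwise $z$ satisfies (1) with $z(x_u)=1$, so at least $w$ children of $u$ have preserved variables with value $1$. For $i=t$ the claim follows from (c). For $i<t$ it follows by induction, applied to these children.

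At the root we obtain $d(E,F)\ge Z^{2-\eta}\ge nZ^{1-3\eta}\ge nm^{1-5\eta}$. ∎

Theorem 5 also applies to Voter-Subelection Isomorphism and Maximum Common Voter-Subelection without given matchings, which are in $\mathsf P$ [12]. Both contain Election Isomorphism as a special case, so both become NP-hard when matched votes may differ by a given number of swaps.

*Proof of Theorem 4, part 1.* Fix a rational $\zeta$ with $\gamma<\zeta<\min(a/2,\nu)$. Choose a rational $\varepsilon\in(0,2-a)$ with $\zeta(1-2\varepsilon)>\gamma$. Take a sufficiently large instance from Theorem 5, with $m_0$ candidates, and put
$$m=\lceil m_0^{1/\zeta}\rceil,\qquad g=\Big\lfloor\big(m^{2-a}/(2m_0^\varepsilon)\big)^{1/2}\Big\rfloor .$$
Then $g\ge1$, $\;2gm_0\le2m^{1-a/2+\zeta}\le m$, and $n\le m_0\le m^\nu$. Apply Proposition 3 to obtain elections with $m$ candidates. In the *yes*-case their normalized distance is at most $2g^2m_0^\varepsilon/m^2\le m^{-a}$. In the *no*-case it is at least
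$$g^2m_0^{1-\varepsilon}/m^2\ge m^{-a}m_0^{1-2\varepsilon}/8>m^{\gamma-a}.\qquad∎$$

### 4.2 An Arthur–Merlin Protocol Above the Threshold

Part 2 of Theorem 4 follows from the next result, because for $\delta=m^{-a}$ and $n\le m^\nu$ we have $\min(\sqrt\delta,n\delta)\le\delta m^{\min(a/2,\nu)}$.

**Theorem 6.** *There is a constant $C$ for which the following promise problem is in coAM. The input consists of elections $E,F$ and rationals*
$$\delta\ge\frac1{nm^2},\qquad\Delta\ge C\log^7(mn)\cdot\min(\sqrt\delta,\,n\delta).$$
*It is a yes-instance if $\bar d(E,F)\le\delta$, and a no-instance if $\bar d(E,F)>\Delta$.*

Arthur will secretly pick one of the elections, summarize it, and send hash values of the summary. Merlin must tell which election was picked.

The summary is a *cloud*, that is, a multiset of $n$ vectors whose coordinates are indexed by bit strings. For two clouds, $W(X,Y)$ is the least average $\ell_1$-distance between matched vectors, over all perfect matchings. A cloud is *$N$-bounded* if $n\le N$, it uses at most $N$ coordinates, their indices have length at most $N$, and its entries are multiples of $1/N$ in $[-N,N]$.

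The next lemma is a form of the embeddings in [1, 8, 18]. Appendix A gives a proof.

**Lemma 7.** *Given $n\le N$, in time $N^{O(1)}$ one can compute a number $1\le\Lambda\le N^{O(1)}$ and sample a circuit $\varphi$ such that all $N$-bounded clouds $X,Y$ of size $n$ satisfy*
$$W(X,Y)/\Lambda\le\Pr[\varphi(X)\ne\varphi(Y)]\le O(\log^2N)\cdot W(X,Y)/\Lambda .$$

We now define the cloud of an election. Order the voters of $E$, and represent candidate $c$ by the column $P_c=(\mathrm{pos}_v(c)/m)_v\in[0,1]^n$. Write $Q_c$ for the columns of $F$, and let $\|x\|=\frac1n\sum_v|x(v)|$. Then $\bar d(E,F)$ is the least average of $\|P_c-Q_{\sigma(c)}\|$, over all $\sigma$ and all reorderings of the voters of $F$.

**Cuts and signatures.** Let $\lambda=\lceil2\ln(mn)\rceil+5$, and let $s$ be a power of two. A *cut* is a pair $(v,\theta)\in[n]\times\{1/m,\dots,1\}$. It assigns to candidate $c$ the bit that tells whether $P_c(v)\ge\theta$. A uniformly random cut separates two columns $x,y$ with probability exactly $\|x-y\|$. A sequence of $s$ cuts gives each candidate a *signature* in $\{0,1\}^s$.

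**The tree.** Consider the prefix tree whose nodes are the bit strings of lengths $0,1,2,4,\dots,s$. It has $h=\log_2s+2$ levels. Write $T^+$ for the parent of a node $T$, and put $r_T=\lambda/\max(1,|T|)$. Note that $r_T\le r_{T^+}\le2r_T$. Let $X_T$ be the set of candidates of $E$ whose signature begins with $T$.

The cuts are *good* for $E$ if $\|P_c-P_{c'}\|\le r_T$ for all $T$ and all $c,c'\in X_T$. Under independent uniform cuts, two columns at distance above $\lambda/k$ agree on the first $k$ bits with probability at most $e^{-\lambda}$. For each pair it suffices to consider the smallest such $k$. So random cuts are good with probability at least $1-m^2e^{-\lambda}\ge0.99$.

**The cloud.** Let $\mu_T=|X_T|/m$, and let $x_T$ be the average of the columns $P_c$ with $c\in X_T$, or zero if $X_T$ is empty. Put $\dot x_T=x_T-x_{T^+}$, with $\dot x_T=x_T$ at the root. The cloud $\mathcal C(E)$ has one vector for each voter $v$. For each node $T$, this vector has the two entries
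$$r_T\,\mu_T\qquad\text{and}\qquad\mu_T\,\dot x_T(v).$$
The cloud uses at most $2mh$ coordinates and does not depend on the names of the candidates. We define $Y_T$, $\mu'_T$, $y_T$, $\dot y_T$, and $\mathcal C(F)$ from $F$ in the same way.

Subtracting the parent's average is what makes the cloud stable. A candidate whose signature changes only deep in the tree affects the entries only slightly.

**Lemma 8.**

1. *If the cuts are good for both elections, then*
$$\bar d(E,F)\le4h\,W(\mathcal C(E),\mathcal C(F))+2\lambda/s .$$
2. *Suppose that the voters are ordered so that the identity is an optimal voter matching. Then, for independent uniform cuts,*
$$\mathbb E\big[W(\mathcal C(E),\mathcal C(F))\cdot\mathbf 1_{\text{good for both}}\big]\le22\lambda h^2\,\bar d(E,F).$$

*Proof.* Let the cuts be good for both elections. Fix any voter matching, and use it to identify the rows of the two elections. Put $w_T=\min(\mu_T,\mu'_T)$ and
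$$M=\sum_Tr_T|\mu_T-\mu'_T|,\qquad H=\sum_T\|\mu_T\dot x_T-\mu'_T\dot y_T\|,$$
$$G=\sum_Tw_T\|x_T-y_T\|,\qquad H'=\sum_Tw_T\|\dot x_T-\dot y_T\|.$$
The average $\ell_1$-distance between the vectors of matched voters is $H+M$.

By goodness, $\|\dot x_T\|\le2r_T$ if $\mu_T>0$, and $\|\dot y_T\|\le2r_T$ if $\mu'_T>0$. Hence $|H-H'|\le2M$.

For each node $S$, the numbers $w_T$ of its descendants on any one level sum to at most $w_S$. By the triangle inequality, this gives $H'\le2G$. Moreover, $x_T-y_T$ is the sum of $\dot x_S-\dot y_S$ along the path from the root to $T$. So each level contributes at most $H'$ to $G$. Altogether,
$$H\le2G+2M\qquad\text{and}\qquad G\le h(H+2M).\tag{2}$$

*Part 1.* Use the voter matching that attains $W$. Match the candidates from the leaves upward: at node $T$, pair as many unmatched members of $X_T$ as possible with unmatched members of $Y_T$. This leaves $m|\mu_T-\mu'_T|$ of them unmatched, and none at the root.

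The columns of a pair formed at $T$ are at distance at most $2r_T+\|x_T-y_T\|$. At most $mw_T$ pairs are formed at $T$. If $T$ is not a leaf, their number is also at most $m\sum_{S:\,S^+=T}|\mu_S-\mu'_S|$. Leaves have $r_T=\lambda/s$. Therefore
$$\bar d(E,F)\le G+4M+2\lambda/s .$$
By (2) and $h\ge2$, this is at most $4h(H+M)+2\lambda/s$.

*Part 2.* Use the identity voter matching, and name the candidates so that the identity is an optimal candidate matching. Put $e_c=\|P_c-Q_c\|$. The average of these numbers is $\bar d=\bar d(E,F)$.

Each candidate $c$ now has two signatures. If they are equal, let $\rho_c=0$. Otherwise let $\rho_c=r_{S(c)}$, where $S(c)$ is the deepest node that is a prefix of both. The signatures differ within the first $k$ bits with probability at most $ke_c$. If they first differ on the level of length $k$, then $\rho_c\le2\lambda/k$. So the average $\bar\rho$ of the $\rho_c$ satisfies
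$$\mathbb E\,\bar\rho\le2\lambda h\,\bar d.\tag{3}$$

Let $c\in X_T\triangle Y_T$. Then $S(c)$ is a proper ancestor of $T$, so $r_T\le\rho_c$. Also, $Y_{S(c)}$ contains both $c$ and $Y_T$, so $\|Q_c-y_T\|\le\rho_c$ whenever $Y_T$ is nonempty. For $w_T>0$, the identity $\sum_{c\in Y_T}(Q_c-y_T)=0$ gives
$$|X_T|(x_T-y_T)=\sum_{c\in X_T}(P_c-Q_c)+\sum_{c\in X_T\setminus Y_T}(Q_c-y_T)-\sum_{c\in Y_T\setminus X_T}(Q_c-y_T).$$
On each level, a candidate belongs to one set $X_T$ and to at most two sets $X_T\triangle Y_T$. Thus $G\le h(\bar d+2\bar\rho)$ and $M\le2h\bar\rho$. By (2),
$$W\le H+M\le2h\bar d+10h\bar\rho,$$
and (3) completes the proof. ∎

*Proof of Theorem 6.* We may assume that $\Delta<1$. Let $s$ be the least power of two with $s\ge4\lambda/\Delta$. Then $s$ is polynomial in $mn$ and $h=O(\lambda)$. For large $C$ we also have $\Delta\ge16h\delta$.

Round the entries of all clouds down to multiples of $1/N$. Here $N=(mn)^{O(1)}$ is large enough that the clouds become $N$-bounded and $W$ changes by at most $\delta$. Take $\Lambda$ from Lemma 7, and put
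$$k=\min(s,n),\qquad R=\big\lceil16h\Lambda(k\ln n+5)/\Delta\big\rceil .$$

Arthur secretly picks one of the two elections and an ordering of its voters, both uniformly at random. He draws $s$ uniform cuts and $R$ circuits from Lemma 7, all independently. He sends the cuts, the circuits, and the values of the circuits on the rounded cloud. He accepts if Merlin names the election that he picked. (Uniform choices can be made from fair coins with negligible error.)

First suppose that $\bar d(E,F)>\Delta$. Merlin names an election that has an ordering for which the cuts are good and the cloud produces the received values. Say that Arthur picked $E$. With probability at least $0.99$ the cuts are good for his ordering, so $E$ qualifies.

Fix such cuts and this ordering. The cloud of $F$ depends only on which voters occupy the at most $k$ rows used by the cuts, so there are at most $n^k$ possible clouds. By part 1 of Lemma 8, each one for which the cuts are good is, after rounding, at distance at least $\Delta/(8h)-\delta\ge\Delta/(16h)$ from Arthur's cloud. The probability that any of them agrees with his cloud on all $R$ circuits is at most
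$$n^k\exp\big(-R\Delta/(16h\Lambda)\big)\le e^{-5}.$$
So Merlin succeeds with probability at least $0.98$.

Now suppose that $\bar d(E,F)\le\delta$. Couple the runs for $E$ and $F$ by using the same cuts and circuits, and orderings that correspond under an optimal voter matching. By Lemma 7 and part 2 of Lemma 8, the two messages differ with probability at most
$$0.02+R\cdot O(\lambda^2)\cdot\frac{(22\lambda h^2+1)\delta}{\Lambda}=0.02+O\Big(\frac{\lambda^7k\delta}{\Delta}\Big).$$
Since $k\le n$ and $k\le8\lambda/\Delta$, the last term is $O(\min(\lambda^7n\delta/\Delta,\ \lambda^8\delta/\Delta^2))$. For large $C$ it is below $0.08$. Hence no prover succeeds with probability above $0.55$. ∎

The proof never uses that the rows of $P$ and $Q$ are rankings. It applies to all matrices with entries in $\{0,1/m,\dots,1\}$, and a small change handles graphs. For two $m$-vertex graphs, let $\bar d$ be the least fraction of entries in which their adjacency matrices differ, over all bijections between the vertices.

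**Corollary 9.** *Theorem 6 holds for pairs of $m$-vertex graphs, with $n=m$.*

*Proof.* The vertices serve as both voters and candidates. In the vector of $v$, replace the entry $r_T\mu_T$ by $r_T\mathbf 1[v\in X_T]$. The contribution $M^*$ of these entries to the average distance satisfies $M^*\ge M$. In part 2 of Lemma 8 we still have $M^*\le2h\bar\rho$.

In part 1, use the voter matching as the candidate matching too. Let $T$ be the deepest common node of the signatures of a matched pair. The columns of this pair are at distance at most $2r_T+\|x_T-y_T\|$. Unless $T$ is a leaf, the pair contributes at least $r_T/m$ to $M^*$. Thus $\bar d\le G+2M^*+2\lambda/s$, and the rest of the argument is unchanged. ∎

### 4.3 Intractability Above the Threshold

Finally, we give evidence that the problems covered by Theorem 6 remain hard. For $x\in\mathbb Z_q$, let $|x|_q$ be its distance from $0$ on the cycle.

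For a constant $J$, an instance of $\mathrm{LWE}_J$ consists of a product $q=p_1\cdots p_J$ of distinct primes from $[k,2k]$ and of $k^2$ pairs $(u_i,b_i)\in\mathbb Z_q^k\times\mathbb Z_q$.

- It is a *yes*-instance if some $z\in\mathbb Z_q^k$ has $|\langle u_i,z\rangle-b_i|_q\le k$ for all $i$.
- It is a *no*-instance if every $z$ has $|\langle u_i,z\rangle-b_i|_q\ge q/4$ for some $i$.

With high probability, LWE samples with Gaussian errors of width $3\sqrt k$ form a *yes*-instance, and uniform samples form a *no*-instance. So a polynomial-time algorithm would solve decision LWE with a polynomial modulus. This would give polynomial-time quantum algorithms for approximating the shortest vector problem within a polynomial factor [20, 21].

**Theorem 10.** *Let $\gamma<1$ and $\nu\ge1$. For all sufficiently large $J$, the problem $\mathrm{LWE}_J$ reduces to $\mathrm{Gap}(a,\gamma,\nu)$ in polynomial time.*

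The proof is in Appendix A. The Chinese remainder theorem lets a few candidates carry a cyclic symmetry of large order $q$, and the position of a block of other candidates records the error.

## 5 Conclusions

We have shown that, up to lower-order factors, approximating the isomorphic swap and Spearman distances is NP-hard until the factor $\min(\delta^{-1/2},n)$, and in coAM beyond it. Unless $\mathsf P=\mathsf{NP}$, no efficiently computable substitute for these distances has worst-case distortion $m^{1-\varepsilon}$.

Our classification leaves out the boundary values of the exponents, and Theorem 10 does not cover $\nu<1$. It would also be useful to find the corresponding thresholds for single-peaked, single-crossing, and Euclidean elections.

## References

1. A. Andoni, P. Indyk, R. Krauthgamer. Earth mover distance over high-dimensional spaces. SODA 2008.
2. S. Arora, L. Babai, J. Stern, Z. Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. *JCSS*, 1997.
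3. S. Arora, A. Frieze, H. Kaplan. A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. *Math. Programming*, 2002.
4. L. Babai. Graph isomorphism in quasipolynomial time. STOC 2016.
5. N. Boehmer, P. Faliszewski, R. Niedermeier, S. Szufa, T. Wąs. Understanding distance measures among elections. IJCAI 2022.
6. R. Boppana, J. Håstad, S. Zachos. Does co-NP have short interactive proofs? *IPL*, 1987.
7. J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica*, 1992.
8. M. Charikar. Similarity estimation techniques from rounding algorithms. STOC 2002.
9. A. Dahan, M. Grohe, D. Neuen, T. Novotný. Robust graph isomorphism, quadratic assignment and VC dimension. arXiv:2604.12584.
10. P. Diaconis, R. Graham. Spearman's footrule as a measure of disarray. *JRSS B*, 1977.
11. P. Faliszewski, P. Skowron, A. Slinko, K. Sornat, S. Szufa, N. Talmon. How similar are two elections? arXiv:2601.19716. Early version in AAAI 2019.
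12. P. Faliszewski, K. Sornat, S. Szufa. The complexity of subelection isomorphism problems. AAAI 2022; arXiv:2105.11923.
13. E. Fischer, A. Matsliah. Testing graph isomorphism. *SIAM J. Comput.*, 2008.
14. O. Goldreich, S. Goldwasser. On the limits of nonapproximability of lattice problems. *JCSS*, 2000.
15. O. Goldreich, S. Micali, A. Wigderson. Proofs that yield nothing but their validity. *JACM*, 1991.
16. S. Goldwasser, M. Sipser. Private coins versus public coins in interactive proof systems. STOC 1986.
17. I. Hair, A. Sahai. Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more. arXiv:2612.12869.
18. P. Indyk, N. Thaper. Fast image retrieval via embeddings. Workshop on Statistical and Computational Theories of Vision, 2003.
19. R. O'Donnell, J. Wright, C. Wu, Y. Zhou. Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs. SODA 2014.
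20. C. Peikert, O. Regev, N. Stephens-Davidowitz. Pseudorandomness of Ring-LWE for any ring and modulus. STOC 2017.
21. O. Regev. On lattices, learning with errors, random linear codes, and cryptography. *JACM*, 2009.
22. Song. Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$. Preprint, 2026. See also S. Gao, arXiv:2610.39211.
23. S. Szufa, P. Faliszewski, P. Skowron, A. Slinko, N. Talmon. Drawing a map of elections in the space of statistical cultures. AAMAS 2020.

## A Missing Proofs

### Proof of Proposition 2

Suppose that $\sigma$ maps a member of $K$ outside $K$. Then it also maps a nonmember into $K$. Exchange these two images. In each pair of votes, both old displacements cross the boundary after position $|K|$, so the exchange does not increase their sum. Repeat until $\sigma(K)=K$.

Next, let $x$ be a dummy with $\sigma(c)=x$ and $\sigma(x)=c'\ne x$. Map $c$ to $c'$ and $x$ to itself instead. By the triangle inequality the cost does not increase, and the condition $\sigma(K)=K$ is maintained. Repeat until every dummy is fixed. ∎

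### Proof of Proposition 3

Replace each candidate $c$ by $g$ clones. In vote $v$, put the $j$-th clone in position $2g(\mathrm{pos}_v(c)-1)+j$. Fill the remaining positions with dummies. Matching corresponding clones gives the upper bound.

For the lower bound, take optimal matchings that fix the dummies. For integers $p,p'$ and $j,j'\in[g]$ we have
$$|2g(p-p')+j-j'|\ge g|p-p'|.$$
The matching of the clones defines a $g$-regular bipartite multigraph on the original candidates, which splits into $g$ perfect matchings. By the inequality above, each of them contributes at least $g\,d(E,F)$. ∎

### Proof of Lemma 7

The circuit has three stages.

**Reduction to bit strings.** Use a pairwise independent function to hash the coordinate indices into $D$ buckets, where $D$ is the least power of two with $D\ge4N^2$. Add up the entries in each bucket. This increases no distance. With probability at least $1/2$, the at most $2N$ coordinates used by $X$ and $Y$ do not collide, and then all their distances are preserved.

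Write each new entry in unary, using $2N^3$ bits. The vectors become strings of length $B=2N^3D$. Let $W'$ be the matching distance with respect to relative Hamming distance. Then $\mathbb EW'$ lies between $WN/(2B)$ and $WN/B$.

**Reduction to histograms.** Let $\kappa=\lceil2\ln(2N)\rceil$, and let $s$ be the least power of two with $s\ge2\kappa B$. Sample $s$ independent uniform bit positions, which give each string a signature. Use the tree of Section 4.2, with $h=O(\log N)$ levels and $r_T=\kappa/\max(1,|T|)$. Let $\mu_T$ and $\mu'_T$ be the fractions of the strings of $X$ and $Y$ whose signatures begin with $T$. Put $M=\sum_Tr_T|\mu_T-\mu'_T|$.

In an optimal matching, the expected fraction of pairs separated by the first $k$ bits is at most $kW'$. Hence $\mathbb EM\le2\kappa hW'$.

With probability at least $1-2n^2e^{-\kappa}\ge1/2$, any two of the $2n$ strings that share a node $T$ are within distance $r_T$. Strings that share a leaf are then equal. Matching from the leaves upward, as in Lemma 8, gives $W'\le2M$. Hence $\mathbb EM\ge W'/4$.

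**Sampling the histograms.** Choose each length $k\in\{1,2,4,\dots,s\}$ with probability $1/(2k)$. With the remaining probability, let $\varphi$ be constant. Form the $n$-element set
$$S(X)=\{(T,i):|T|=k,\ 1\le i\le n\mu_T\}.$$
Averaged over this choice, with the constant case counted as zero, $|S(X)\triangle S(Y)|$ equals $nM/(2\kappa)$.

Mark all possible pairs $(T,i)$ pairwise independently with probability $p$, where $p$ is the power of two in $(1/(4n),1/(2n)]$. Let $\varphi(X)$ be the set of marked members of $S(X)$. By inclusion–exclusion, a set of size $j\le2n$ contains a marked element with probability between $pj/2$ and $pj$.

Combining the three stages, $\Pr[\varphi(X)\ne\varphi(Y)]$ lies between $1/16$ and $2\kappa h$ times $pnNW/(2\kappa B)$. So $\Lambda=32\kappa B/(pnN)$ has the required properties. ∎

### Proof of Theorem 10

Assume that $k$ is large, and let $g\ge1$ be an integer to be chosen later.

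**Families of sets.** For each $j\in[J]$, introduce variables $z_{j,r}$ and $y_{j,i,r}$ over $\mathbb Z_{p_j}$, where $i\in[k^2]$ and $r\in[k]$. Their equations are
$$y_{j,i,1}=u_{i,1}z_{j,1},\qquad y_{j,i,r}=y_{j,i,r-1}+u_{i,r}z_{j,r}\quad(r\ge2).$$
A *point* is a pair of a variable and one of its values. There are $K=O(k^4)$ points. We define the following *rigid families* of sets of points:

- for each variable $x$, the family of all sets $\{(x,\alpha),(x,\alpha+1)\}$;
- for each variable $x$, the family of all sets $\{(x,\alpha),(x,\alpha+1),(x,\alpha+3)\}$;
- for each equation, the family of its solutions.

Each set in a rigid family gets $q$ voters with *value* $0$, in both elections.

For each $i\in[k^2]$ there is also a *sample family*, consisting of the sets $\{(y_{j,i,k},\alpha\bmod p_j):j\in[J]\}$ for $\alpha\in\mathbb Z_q$. Each of these sets gets one voter. Its value is $|\alpha|_q$ in $E$, and $|\alpha-b_i|_q$ in $F$.

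Number the families from $1$. The *label* of a voter is its value plus $2q$ times the number of its family. All labels are at most some integer $U=O(k^3q)$. Finally, triple the number of voters by adding *reference voters*, who have the empty set and label $0$. Thus $n=O(k^5q)$.

**The votes.** Each vote has two zones. The first zone contains $q$ dummies and two candidates $\xi_r^+,\xi_r^-$ for each point $\xi$ and each $r\in[g]$. List the pairs $(r,\xi)$ in a fixed order, sorted by $r$ first. In this order, the voter ranks $\xi_r^+$ if $\xi$ belongs to its set, and $\xi_r^-$ otherwise. Next come the dummies, and then the other $gK$ candidates, in the same order.

The second zone has $U$ candidates in a fixed order and a block of $g$ further candidates. A voter with label $f$ inserts the block after the first $f$ of the $U$ candidates. Within this zone, votes with labels $f$ and $f'$ are at Spearman distance exactly $2g|f-f'|$.

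**Completeness.** Let $z$ witness a *yes*-instance. It determines a solution of all the equations. Translate the points of each variable by the value of that variable. This maps every family onto itself, and we match the voters accordingly.

Each candidate in the first zone moves by at most $K$ positions. In the $i$-th sample family, $\alpha$ is matched to $\alpha+\langle u_i,z\rangle$, so the label changes by at most $k$. Every pair of votes thus costs at most $2gK^2+2gk\le gk^9$.

**Soundness.** Take a *no*-instance, and suppose that $d=d(E,F)<gq^2/1000$. By Proposition 2, we may take optimal matchings in which $\sigma$ preserves the zones and fixes the dummies.

In the first zone, $\sigma$ defines a $g$-regular bipartite multigraph on the $2K$ symbols $\xi^\pm$. Split it into $g$ permutations. Moving a candidate across the dummies costs at least $q$. So one of these permutations, $\pi$, has the following property: for all but fewer than $q/1000$ voters, it maps the symbols ranked above the dummies onto those that the voter's partner ranks above the dummies.

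At least $n/3$ reference voters are matched to reference voters, so one such pair costs at most $3d/n$. Renaming the candidates preserves the distance between two votes of the same election. By the triangle inequality in the second zone, a matched pair with labels $f,f'$ satisfies
$$2g|f-f'|\le(\text{cost of the pair})+3d/n.$$
Summing over the pairs, we see that fewer than $16q/1000$ of them have $|f-f'|\ge q/8$.

Call a voter *regular* if it is in neither of these two exceptional groups. Fewer than $q/50$ voters are irregular. The partner of a regular voter belongs to the same family, and the partner of a regular reference voter is a reference voter.

Since some reference voter is regular, $\pi$ preserves signs, and we may view its action on the symbols $\xi^+$ as a permutation of the points. Each set in a rigid family has a regular voter, so $\pi$ preserves every rigid family.

The first family of a variable is a cycle, so $\pi$ acts on the points of that variable as a rotation or a reflection. The second family excludes reflections, because $p_j\ge7$. Thus $\pi$ translates each variable. The zero solution of each equation is mapped to a solution, so these translations satisfy all the equations. By the Chinese remainder theorem, there is a $z\in\mathbb Z_q^k$ such that $\pi$ shifts the $i$-th sample family by $\langle u_i,z\rangle$, for every $i$.

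Choose $i$ with $|\langle u_i,z\rangle-b_i|_q\ge q/4$. At least $q/16$ elements $\alpha$ have $|\alpha|_q\le q/16$, so one of them has a regular voter in the $i$-th sample family. That voter has value at most $q/16$, whereas its partner has value at least $3q/16$. This contradicts regularity. Hence $d/n\ge gq/k^6$.

**Parameters.** Put $m=qk^6$ and $g=\min(q,\lfloor m^{2-a}/k^9\rfloor)$. Since $k\le m^{1/J}$, we have $g\ge1$ for large $J$. The elections have at most $m$ voters and at most $m$ candidates. We append dummies to reach exactly $m$ candidates, which does not change the distance by Proposition 2.

In the *yes*-case, $\bar d\le gk^9/m^2\le m^{-a}$. In the *no*-case,
$$\bar d\ge\frac{gq}{k^6m^2}\ge m^{\min(0,\,1-a)-22/J}.$$
Since $\gamma<\min(a,1)$, this exceeds $m^{\gamma-a}$ for all sufficiently large $J$. ∎
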